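\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\F{\mathcal{F}}

\title[Higher integrability of self-affine densities]{Higher integrability of self-affine densities with diagonalizable linear parts, in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} \textit{We show that an absolutely continuous self-affine measure on $\R^d$ with simultaneously diagonalizable linear parts has a density in $L^p$ for some $p>1$. The dimension is arbitrary, and no separation, domination or arithmetic condition is needed. The same holds for block-conformal systems, for all homogeneous systems, and for a class of triangular systems. This extends a theorem of Kittle and Kogler on self-similar measures. For arbitrary linear parts we obtain the conclusion for projections to lines, and for measures that remain absolutely continuous after conditioning on the linear parts.}

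\medskip
\noindent\textbf{Keywords.} Self-affine measures, absolute continuity, higher integrability, density bases.

\section{Introduction}

The question studied here is whether the density of a self-affine measure, when it exists, must be better than integrable. We begin by fixing the class of measures.

\begin{definition}[Self-affine measures]\label{sa-def}
Let $\rho$ be a compactly supported probability measure on the group of invertible affine maps of $\R^d$, and let $g_n(x)=A_nx+b_n$, $n\geq 1$, be independent random maps with law $\rho$. Assume that $\E\log\|A_1\cdots A_k\|<0$ for some $k\geq 1$. By the law of large numbers, the series
\begin{equation}\label{x-def}
X\coloneqq b_1+A_1b_2+A_1A_2b_3+\cdots
\end{equation}
converges almost surely. Its law $\mu$ is the \emph{self-affine measure} of $\rho$. The \emph{linear parts} of $\rho$ are the linear parts of the maps in its support. We call $\mu$ \emph{self-similar} if they are all similarities, and \emph{homogeneous} if they are all equal.
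\end{definition}

The standard example is a \emph{finite system}, in which $\rho$ is supported on finitely many contractions. The measure $\mu$ is the only probability measure with $\mu=\int g_*\mu\,d\rho(g)$. Its absolutely continuous and singular parts each solve this equation, so $\mu$ is either singular or absolutely continuous.

In the second case one has a priori only an $L^1$ density, and anything further has traditionally depended on how absolute continuity was proved. For Bernoulli convolutions, transversality gives $L^2$ densities for typical parameters \cite{solomyak}, the convolution method of \cite{ss} gives $L^p$ densities outside a zero-dimensional set of parameters, and the entropy method of \cite{varju} gives $L\log L$ densities for explicit algebraic parameters. There are also non-Pisot parameters for which the density, if it exists, is not in $L^2$ \cite{feng-wang}. For absolute continuity in the self-affine setting, see for instance \cite{shmerkin}, \cite{jps}, \cite{feng-yi}.

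Kittle and Kogler recently showed that for similarities some extra integrability is automatic.

\begin{theorem}[Higher integrability of self-similar densities]\label{kk}\cite[Theorem 1.1]{kk}
An absolutely continuous self-similar measure on $\R^d$ has a density in $L^p(\R^d)$ for some $p>1$.
\end{theorem}

It is natural to ask whether conformality is needed. The basic non-conformal case is that of diagonal matrices, which includes the self-affine carpets and sponges with overlaps. Our main result settles this case, and several others, in every dimension.

\begin{theorem}[Higher integrability of self-affine densities]\label{main}
Let $d\geq 1$, and let $\mu$ be a self-affine measure on $\R^d$ whose linear parts obey one of the following conditions.
\begin{itemize}
\item[(i)] They are simultaneously diagonalizable over $\C$.
\item[(ii)] More generally, there is a splitting $\R^d=V_1\oplus\dots\oplus V_k$, with a Euclidean norm on each $V_j$, such that every linear part maps each $V_j$ onto some $V_l$ by a similarity.
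\item[(iii)] They are integer powers of a single invertible matrix of spectral radius less than one. (This includes every homogeneous system.)
\item[(iv)] In some basis they are all upper triangular, with $|a_{11}|>|a_{22}|>\dots>|a_{dd}|$.
\end{itemize}
If $\mu$ is absolutely continuous, then there are $C,\theta>0$ such that
\begin{equation}\label{power}
\mu(E)\leq C|E|^\theta
\end{equation}
for all Borel sets $E\subset\R^d$, and the density of $\mu$ lies in $L^p(\R^d)$ for some $p>1$. The same holds if $\R^d$ is a direct sum of invariant subspaces, on each of which one of these conditions holds.
\end{theorem}

In (i) the direction of strongest contraction may change from one map to another, and Lyapunov exponents may coincide. Condition (ii) allows the coordinate axes to be permuted, and (iii) allows Jordan blocks. We do not use Theorem \ref{kk}, which corresponds to $k=1$ in (ii).

The difficulty in leaving the conformal setting is the following. On a ball of any radius, a self-similar measure is essentially a mixture of copies of itself of that radius, and so it is uniformly absolutely continuous at all locations and scales. For a diagonal system, the copies passing through one point live on rectangles of many incomparable shapes. In general no single box is adapted to all of them.

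We avoid choosing such a box by following the random sequence $g_1,g_2,\dots$ instead of a spatial filtration. Given a small set $E$, we stop when $E$ first fills a small fixed proportion of the current rectangle. At that moment, absolute continuity says that $X$ is still more likely to miss $E$ than to hit it. Hence the union $E^*$ of the stopping rectangles carries at least twice as much $\mu$-mass as $E$. These rectangles may overlap heavily, but their union has Lebesgue measure $O(|E|)$, by the covering estimate behind the strong maximal theorem of Jessen, Marcinkiewicz and Zygmund \cite{jmz}. Iterating the passage from $E$ to $E^*$ turns this factor of two into the power saving \eqref{power}.

The passage from a gain at one threshold to a power law goes back to Gehring \cite{gehring} and Coifman and Fefferman \cite{cf}. Enlargements of the type $E^*$ are the halos of differentiation theory \cite{guzman}, and their connection with $A_\infty$ weights is studied in \cite{hlp}. In probability, Junk \cite{junk} used a stopping time argument to deduce $L^p$ bounds from uniform integrability for directed polymers. What matters in our setting is that the mass is counted in the space of sequences, where the stopping events are disjoint, while the volume is counted in $\R^d$.

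The argument also gives two results with no algebraic restriction on the matrices. In the first, we strengthen the hypothesis of absolute continuity.

\begin{theorem}[Conditioning on the linear parts]\label{quenched}
Suppose that $\rho$ has finitely many linear parts, all of norm less than one. Suppose that the conditional law of $X$ given $\mathbf A\coloneqq(A_1,A_2,\dots)$ is almost surely absolutely continuous, with density $f_{\mathbf A}$. Then $\E\|f_{\mathbf A}\|_{L^p}^p<\infty$ for some $p>1$. In particular $\mu$ has a density in $L^p(\R^d)$.
\end{theorem}

In the second, we pass to projections. For a unit vector $u$, let $\mu_u$ be the law of $u\cdot X$.

\begin{theorem}[Projections to lines]\label{proj}
Let $\mu$ be any self-affine measure on $\R^d$. Suppose that the measures $\mu_u$ have densities $f_u$ which are uniformly integrable as $u$ ranges over the unit sphere. Then $\sup_u\|f_u\|_{L^p(\R)}<\infty$ for some $p>1$. The hypothesis holds whenever $\mu$ is absolutely continuous.
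\end{theorem}

A singular self-affine measure can have all of its line projections absolutely continuous \cite{arw}. Jin and Sahlsten \cite{js} ask when the projections of a self-affine measure have uniformly integrable densities. By Theorem \ref{proj}, for lines this property is equivalent to a uniform $L^p$ bound for some $p>1$.

\begin{remark}\label{limit}
We do not prove Theorem \ref{main} for arbitrary linear parts. The matrix conditions enter only through a covering estimate (Corollary \ref{ellipsoid}). When $d\geq2$ this estimate is false for the family of all ellipsoids, because of the Perron tree construction \cite{guzman}.
\end{remark}

\begin{remark}
The exponent cannot be chosen in terms of the linear parts alone. On $\R$, let $\rho$ be the law of $x\mapsto x/2+b$, where $b=0$ with probability $1-\eta$ and $b$ is uniform on $[0,1]$ with probability $\eta>0$. Conditioning on the first uniform term of \eqref{x-def} shows that $\mu$ has a density $f$. Since $f(x)\geq2(1-\eta)f(2x)$ almost everywhere, we have $f\notin L^p$ whenever $(1-\eta)2^{1-1/p}>1$.
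\end{remark}

\subsection{Application to entropy and continuity}

Let $H_n(\mu)\coloneqq-\sum_Q\mu(Q)\log\mu(Q)$, where $Q$ ranges over the dyadic cubes of side $2^{-n}$. An argument going back to Garsia \cite{garsia} deduces absolute continuity from a bound on the deficit $nd\log2-H_n(\mu)$. Theorem \ref{main} shows that this criterion loses nothing, and it also produces continuous densities.

\begin{corollary}[Consequences of higher integrability]\label{app}
Let $\mu$ be a self-affine measure whose linear parts are as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\mu$ has compact support, then it is absolutely continuous if and only if $\sup_n(nd\log2-H_n(\mu))<\infty$.
\item[(ii)] If $\mu$ is absolutely continuous, then $\hat\mu\in L^q(\R^d)$ for some $q<\infty$, and the convolution power $\mu^{*l}$ has a continuous density for every integer $l\geq q$.
\item[(iii)] Suppose that $\mu$ is absolutely continuous and homogeneous with linear part $A$. If $M$ is a real matrix with $M^l=A$ for some integer $l\geq q$, then $\sum_{n\geq1}M^{n-1}b_n$ has a continuous density.
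\end{itemize}
\end{corollary}

For Bernoulli convolutions, part (iii) was observed in \cite{kk}. The corollary is proved in Section \ref{app-sec}.

\subsection{Notation}

We write $|E|$ for Lebesgue measure and $B$ for the open unit ball of $\R^d$. The notation $a\lesssim b$, or $a=O(b)$, means $|a|\leq Cb$ for a constant $C$ that may depend on $d$ and $\rho$. We let $\Gamma$ be the semigroup generated by the identity and the linear parts of $\rho$.

In the setting of Definition \ref{sa-def}, we let $\F_n$ be the $\sigma$-algebra generated by $g_1,\dots,g_n$ and put $G_n\coloneqq g_1\circ\dots\circ g_n$, with $G_0$ the identity. Then
\begin{equation}\label{renew}
X=G_n(X_n),
\end{equation}
where $X_n$ is the series \eqref{x-def} formed from $g_{n+1},g_{n+2},\dots$. Thus $X_n$ has law $\mu$ and is independent of $\F_n$.

\section{Enlarging a set: gaining a factor of two}\label{gain-sec}

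We will run the same argument in three different spaces, so we first isolate its hypotheses. In this section and the next, $(Y,m)$ is a $\sigma$-finite measure space, $(\F_n)_{n\geq0}$ is a filtration of a probability space, and $Z$ is a $Y$-valued random variable that is measurable with respect to $\sigma(\bigcup_n\F_n)$. We write $\nu$ for the law of $Z$. A random subset of $Y$ is called \emph{$\F_n$-measurable} if its indicator is jointly measurable for $\F_n$ and the $\sigma$-algebra of $Y$.

\begin{definition}[Cell structures]\label{cell}
Let $K\geq1$, $0<\kappa\leq1$ and $L\geq2$. A \emph{cell structure} for $Z$ with constants $K,\kappa,L$ consists of $\F_n$-measurable random sets $I_n\subset O_n\subset Y$ of positive finite measure, for $n\geq0$, such that $I_0$ is deterministic and the following hold.
\begin{itemize}
\item[(i)] (Bounded steps) Almost surely, $I_{n+1}\subset O_n$ and $m(O_n)\leq Km(I_{n+1})$.
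\item[(ii)] (Localization) Almost surely, $\Prob(Z\in I_n\mid\F_n)\geq1/2$.
\item[(iii)] (Non-concentration) For each measurable $E\subset Y$, one has $\Prob(Z\in E\mid\F_n)\leq1/4$ almost surely on the event $m(E\cap I_n)\leq\kappa m(I_n)$.
\item[(iv)] (Covering) For each measurable $E\subset Y$ there is a deterministic measurable set $E^*\subset Y$ with $m(E^*)\leq Lm(E)$ such that, almost surely, $O_n\subset E^*$ for every $n$ with
\begin{equation}\label{dense}
m(E\cap O_n)>\frac\kappa K\,m(O_n).
\end{equation}
\end{itemize}
\end{definition}

The inner cell $I_n$ is where $Z$ is likely to be, and the outer cell $O_n$ contains every possible next inner cell. Using two cells lets us treat measures of unbounded support.

\begin{proposition}[Doubling the mass]\label{gain}
Suppose that $Z$ has a cell structure, and put $t_0\coloneqq\kappa m(I_0)$. If $m(E)\leq t_0$, then $\nu(E^*)\geq2\nu(E)$.
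\end{proposition}

\begin{proof}
Let $\tau$ be the first $n\geq0$ for which \eqref{dense} holds, with $\tau=\infty$ if there is none. By the Fubini--Tonelli theorem both sides of \eqref{dense} are $\F_n$-measurable, so $\tau$ is a stopping time.

We claim that $m(E\cap I_n)\leq\kappa m(I_n)$ on the event $\tau\geq n$. For $n=0$ this follows from $m(E)\leq t_0$. For $n\geq1$, the inequality \eqref{dense} fails at time $n-1$, so Definition \ref{cell}(i) gives
$$m(E\cap I_n)\leq m(E\cap O_{n-1})\leq\frac\kappa K\,m(O_{n-1})\leq\kappa m(I_n).$$
By Definition \ref{cell}(iii), the martingale $M_n\coloneqq\Prob(Z\in E\mid\F_n)$ therefore obeys
\begin{equation}\label{quarter}
M_n\leq1/4\quad\text{almost surely on }\{\tau\geq n\}.
\end{equation}

By L\'evy's zero-one law, $M_n\to1_E(Z)$ almost surely. Together with \eqref{quarter}, this shows that $Z\notin E$ almost surely on $\{\tau=\infty\}$. Using \eqref{quarter} once more, we get
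$$\nu(E)=\sum_{n\geq0}\Prob(Z\in E,\ \tau=n)=\sum_{n\geq0}\E(M_n1_{\tau=n})\leq\frac14\Prob(\tau<\infty).$$
On the event $\tau=n$ we have $I_n\subset O_n\subset E^*$. Definition \ref{cell}(ii) then gives
$$\nu(E^*)\geq\sum_{n\geq0}\Prob(Z\in I_n,\ \tau=n)\geq\frac12\Prob(\tau<\infty).$$
Comparing the last two displays proves the proposition.
\end{proof}

\section{Enlarging a set: iterating the gain}\label{iter-sec}

Proposition \ref{gain} applies to every small set, and in particular to its own output.

\begin{proposition}[Power saving]\label{iterate}
Suppose that $Z$ has a cell structure with constants $K,\kappa,L$. Put
$$t_0\coloneqq\kappa m(I_0),\qquad\theta\coloneqq\frac{\log2}{\log L},\qquad p\coloneqq1+\frac\theta2.$$
Then for every measurable $E\subset Y$,
\begin{equation}\label{abstract-power}
\nu(E)\leq(m(E)/t_0)^\theta.
\end{equation}
Moreover $\nu$ has a density $f$ with respect to $m$, and $\int_Yf^p\,dm\leq2t_0^{1-p}$.
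\end{proposition}

\begin{proof}
Put $E_0\coloneqq E$ and $E_{j+1}\coloneqq E_j^*$, so that $m(E_j)\leq L^jm(E)$. If $j\geq1$ and $L^{j-1}m(E)\leq t_0$, then Proposition \ref{gain} applies to $E_0,\dots,E_{j-1}$, and hence $\nu(E)\leq2^{-j}\nu(E_j)\leq2^{-j}$.

If $m(E)=0$, we may let $j\to\infty$. If $0<m(E)\leq t_0$, we take the largest admissible $j$. Then $L^jm(E)>t_0$, so $2^{-j}=L^{-j\theta}\leq(m(E)/t_0)^\theta$. If $m(E)>t_0$, the bound is trivial. This proves \eqref{abstract-power}, and the Radon--Nikodym theorem supplies $f$.

Markov's inequality gives $m(\{f>\lambda\})\leq1/\lambda$, so $\nu(\{f>\lambda\})\leq\min(1,(\lambda t_0)^{-\theta})$. Therefore
$$\int_Yf^p\,dm=\int_Yf^{\theta/2}\,d\nu\leq\frac\theta2\int_0^\infty\lambda^{\theta/2-1}\min(1,(\lambda t_0)^{-\theta})\,d\lambda=2t_0^{-\theta/2},$$
as required.
\end{proof}

\section{Rectangular semigroups and covering estimates}\label{cover-sec}

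We now collect the geometry needed for Definition \ref{cell}(iv). The covering lemma below is classical (see \cite{jmz}, \cite{guzman}), and we include its short proof.

A \emph{chain} in a vector space $V$ is a family of non-empty bounded open convex subsets of $V$, each symmetric about the origin, which is totally ordered by inclusion. Given a splitting $\R^d=V_1\oplus\dots\oplus V_k$ and a chain $\mathcal C_j$ in each $V_j$, a \emph{box} is a set of the form $x+C_1+\dots+C_k$ with $x\in\R^d$ and $C_j\in\mathcal C_j$. The box is \emph{centered} if $x=0$.

\begin{lemma}[Covering by boxes]\label{halo}
Fix a splitting and chains as above. Let $0<a\leq1$, let $E\subset\R^d$ be measurable, and let $U$ be the union of all boxes $R$ with $|E\cap R|>a|R|$. Then $U$ is open, and
$$|U|\leq3^d2^{k^2}a^{-k}|E|.$$
\end{lemma}

\begin{proof}
Boxes are open, so $U$ is open. By outer regularity we may assume that $E$ is open too.

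Suppose first that $k=1$. Cover a compact subset of $U$ by finitely many of the boxes defining $U$, and list them so that the corresponding members of the chain decrease. Going through the list, keep a box if it is disjoint from those already kept. A discarded box $x'+C'$ meets a kept box $x+C$ with $C'\subset C$. By convexity and symmetry, it lies in $x+3C$. The compact set thus has measure at most $3^d\sum|R|\leq3^da^{-1}|E|$, where the sum is over the kept boxes. Inner regularity gives
\begin{equation}\label{vitali}
|U|\leq3^da^{-1}|E|.
\end{equation}

Now let $k\geq2$ and argue by induction. After a linear change of variables, we may write $\R^d=V_1\times V'$ with $V'\coloneqq V_2\oplus\dots\oplus V_k$. For $y\in V'$ let $E_y\coloneqq\{x\in V_1:(x,y)\in E\}$. Let $\tilde E$ be the set of $(x,y)$ such that $x$ lies in some box $R_1\subset V_1$ with
\begin{equation}\label{slice}
|E_y\cap R_1|>\frac a2|R_1|.
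\end{equation}
The left-hand side is lower semicontinuous in $y$, so $\tilde E$ is open. Applying \eqref{vitali} on each slice gives $|\tilde E|\leq3^{\dim V_1}(2/a)|E|$.

Let $R=R_1\times R'$ be a box with $|E\cap R|>a|R|$. The points $y\in R'$ at which \eqref{slice} fails contribute at most $a|R|/2$ to $|E\cap R|$. So \eqref{slice} holds on a subset of $R'$ of measure greater than $a|R'|/2$. It follows that for every $x\in R_1$,
$$|\{y\in R':(x,y)\in\tilde E\}|>\frac a2|R'|.$$
We may therefore apply the induction hypothesis, with parameter $a/2$, to the slice of $\tilde E$ over each $x\in V_1$. Integrating in $x$ gives
$$|U|\leq3^{\dim V'}2^{(k-1)^2}(2/a)^{k-1}|\tilde E|\leq3^d2^{(k-1)^2+k}a^{-k}|E|.$$
Since $(k-1)^2+k\leq k^2$, this closes the induction.
\end{proof}

\begin{definition}[Rectangular semigroups]\label{rect}
A semigroup $\Gamma\subset GL_d(\R)$ is \emph{rectangular} if there are a splitting $\R^d=V_1\oplus\dots\oplus V_k$, chains in the $V_j$, and a constant $D\geq1$, such that for every $A\in\Gamma$ there is a centered box $R$ with
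$$D^{-1}R\subset AB\subset DR.$$
\end{definition}

Replacing $B$ by the unit ball of another norm only changes $D$. In particular the definition does not depend on the choice of basis.

\begin{corollary}[Covering by ellipsoids]\label{ellipsoid}
Let $\Gamma$ be rectangular, let $r>0$ and $0<a\leq1$, and let $E\subset\R^d$ be measurable. The union of all ellipsoids $T=x+rAB$, with $x\in\R^d$ and $A\in\Gamma$, for which $|E\cap T|>a|T|$ is an open set of measure at most $3^d2^{k^2}(D^{2d}/a)^k|E|$.
\end{corollary}

\begin{proof}
Such an ellipsoid lies in a set $x+rDR$ of measure at most $D^{2d}|T|$, where $R$ is a centered box. Apply Lemma \ref{halo} with parameter $aD^{-2d}$, after dilating all the chains by $rD$.
\end{proof}

\begin{lemma}[Examples of rectangular semigroups]\label{examples}
If the linear parts are as in Theorem \ref{main}, then $\Gamma$ is rectangular.
\end{lemma}

\begin{proof}
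In case (ii), let $B_j$ be the open unit ball of $V_j$. Every $A\in\Gamma$ permutes the $V_j$ by similarities, so it maps $B_1+\dots+B_k$ to $r_1B_1+\dots+r_kB_k$ for some $r_j>0$. We can thus use the chains $\{rB_j:r>0\}$.

Case (i) reduces to case (ii). Indeed, a joint eigenspace in $\C^d$ whose eigenvalues are all real has a basis of real vectors, each spanning an invariant line. The other joint eigenspaces come in conjugate pairs. Choose a basis of one space from each pair. Each basis vector $v$ gives an invariant plane in $\R^d$, on which the linear parts are similarities once $\operatorname{Re}v,\operatorname{Im}v$ are declared orthonormal. The space $\R^d$ is the direct sum of these lines and planes.

In case (iii), let $M$ be the given matrix, and let $B'$ be the open unit ball of a norm in which $M$ is a contraction. Then $\{M^jB':j\in\Z\}$ is a chain containing $AB'$ for every $A\in\Gamma$.

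In case (iv), let $A_1,\dots,A_n$ be any linear parts. Write $A_j=D_jU_j$, with $D_j$ diagonal and $U_j$ upper triangular and unipotent. Then
$$A_1\cdots A_n=D_1\cdots D_n\,U_1'\cdots U_n',\qquad U_j'\coloneqq P_j^{-1}U_jP_j,\qquad P_j\coloneqq D_{j+1}\cdots D_n.$$
Since the support of $\rho$ is compact, the $U_j$ are uniformly bounded, and there is $0<\gamma<1$ such that $|a_{ll}/a_{ii}|\leq\gamma$ for all $i<l$ and all linear parts. For $i<l$, the $(i,l)$ entry of $U_j'$ is
$$(U_j)_{il}\,(P_j)_{ll}/(P_j)_{ii}=O(\gamma^{n-j}).$$
Hence $\|U_1'\cdots U_n'\|\leq\prod_{j=1}^n(1+O(\gamma^{n-j}))\lesssim1$. This product has determinant one, so its inverse is bounded as well. Thus $A_1\cdots A_nB$ is comparable to the axis-parallel box $D_1\cdots D_n(-1,1)^d$, uniformly in all choices.

Finally, suppose that $\R^d$ is a direct sum of invariant subspaces, on each of which $\Gamma$ is rectangular. We replace $B$ by the sum of the unit balls of these subspaces, and use all of their splittings and chains together.
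\end{proof}

\section{The rectangular case}\label{main-sec}

We can now prove Theorem \ref{main}. By Lemma \ref{examples} and Proposition \ref{iterate}, it is enough to prove the following statement.

\begin{proposition}[Cells for a self-affine measure]\label{cells}
If $\Gamma$ is rectangular and $\mu$ is absolutely continuous, then $X$ has a cell structure in $\R^d$ with Lebesgue measure.
\end{proposition}

\begin{proof}
Choose $r>0$ with $\mu(rB)\geq7/8$. By absolute continuity there is $0<\kappa\leq1$ such that
\begin{equation}\label{threshold}
\mu(F)\leq1/8\quad\text{whenever }|F|\leq\kappa|rB|.
\end{equation}
By compactness there are $r'\geq r$ and $0<\delta\leq1$ such that every map $g(x)=Ax+b$ in the support of $\rho$ obeys $g(rB)\subset r'B$ and $|\det A|\geq\delta$. Define
$$I_n\coloneqq G_n(rB),\qquad O_n\coloneqq G_n(r'B).$$
We check the four conditions of Definition \ref{cell}.

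For (i), we have $I_{n+1}=G_n(g_{n+1}(rB))\subset O_n$ and
$$\frac{|O_n|}{|I_{n+1}|}=\frac{(r'/r)^d}{|\det A_{n+1}|}\leq K\coloneqq\frac{(r'/r)^d}{\delta}.$$
For (ii), the identity \eqref{renew} gives $\Prob(X\in I_n\mid\F_n)=\mu(rB)\geq7/8$.

For (iii), suppose that $|E\cap I_n|\leq\kappa|I_n|$. Affine maps preserve ratios of volumes, so $|G_n^{-1}E\cap rB|\leq\kappa|rB|$. By \eqref{renew} and \eqref{threshold},
$$\Prob(X\in E\mid\F_n)=\mu(G_n^{-1}E)\leq\mu(G_n^{-1}E\cap rB)+\mu(\R^d\setminus rB)\leq\frac14.$$

For (iv), note that $O_n=G_n(0)+r'A_1\cdots A_nB$. We take $E^*$ to be the union in Corollary \ref{ellipsoid}, with radius $r'$ and $a=\kappa/K$. This gives the constant $L\coloneqq3^d2^{k^2}(D^{2d}K/\kappa)^k$.
\end{proof}

Absolute continuity was used only through the single threshold \eqref{threshold}. The resulting exponent $p=1+\frac{\log2}{2\log L}$ is therefore explicit whenever $\kappa$ is.

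\begin{remark}
For a finite system, independence of the maps can be weakened. Suppose that the sequence of maps is drawn from a measure on the symbolic space with $\Prob[uv]\leq C_0\Prob[u]\Prob[v]$ for all words $u,v$, such as a Gibbs measure of a H\"older potential. Then the conditional law of $X_n$ given $\F_n$ is at most $C_0\mu$, where $\mu$ is again the law of $X$. The proof above applies if we choose $rB$ to contain the attractor and replace $1/8$ by $1/(4C_0)$ in \eqref{threshold}. So Theorem \ref{main} holds for these measures too.
\end{remark}

\section{Arbitrary linear parts}\label{general-sec}

Here the ellipsoids $G_n(rB)$ need not obey a covering estimate. We recover one by changing the space $Y$, either by enlarging it or by passing to a quotient.

\begin{proof}[Proof of Theorem \ref{quenched}]
Let $\mathcal A$ be the finite set of linear parts, and let $\pi$ be the law of $\mathbf A$, a product measure on the compact space $\mathcal A^\N$. Take
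$$Y\coloneqq\mathcal A^\N\times\R^d,\qquad m\coloneqq\pi\times\text{Lebesgue},\qquad Z\coloneqq(\mathbf A,X).$$
By hypothesis and the Fubini--Tonelli theorem, the law $\nu$ of $Z$ is absolutely continuous with respect to $m$. Choose $r$ so large that every map in the support of $\rho$ sends the closure of $rB$ into $rB$. Then $X\in rB$ almost surely. Write $[a_1,\dots,a_n]$ for the set of sequences in $\mathcal A^\N$ with these first $n$ terms, and define
$$I_n=O_n\coloneqq[A_1,\dots,A_n]\times G_n(rB).$$
These sets decrease and contain $Z$. So Definition \ref{cell}(i) and (ii) hold, with
$$K\coloneqq\max_{a\in\mathcal A}\big(\pi[a]\,|\det a|\big)^{-1}.$$

Choose $0<\kappa\leq1$ such that $\nu(F)\leq1/4$ whenever $m(F)\leq\kappa m(I_0)$. The map
$$\Phi_n\big((a_1,a_2,\dots),x\big)\coloneqq\big((A_1,\dots,A_n,a_1,a_2,\dots),G_n(x)\big)$$
is a bijection from $I_0$ to $I_n$ which multiplies $m$ by a constant. The conditional law of $Z$ given $\F_n$ is $(\Phi_n)_*\nu$. This proves (iii).

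For (iv), call a set of the form
$$T=[a_1,\dots,a_n]\times(x+ra_1\cdots a_nB)$$
a \emph{tile} of depth $n$. Let $3T$ be the same set with $r$ replaced by $3r$, so that $m(3T)=3^dm(T)$. Suppose that $T$ meets a tile $T'$ of depth $n'\geq n$. Then the word $a_1',\dots,a_{n'}'$ of $T'$ extends the word of $T$. Since the matrices are contractions, $a_1'\cdots a_{n'}'B\subset a_1\cdots a_nB$, and hence $T'\subset3T$.

Let $E^*$ be the union of all tiles $T$ with $m(E\cap T)>(\kappa/K)m(T)$. Tiles are open and $m$ is a Radon measure. The selection argument used for \eqref{vitali}, with tiles listed by increasing depth, therefore gives $m(E^*)\leq3^d(K/\kappa)m(E)$. As each $O_n$ is a tile, (iv) follows.

By Proposition \ref{iterate}, the density $(\mathbf a,x)\mapsto f_{\mathbf a}(x)$ of $\nu$ lies in $L^p(m)$ for some $p>1$. This is the first claim. The density of $\mu$ is $\E f_{\mathbf A}$, so the second claim follows from Jensen's inequality.
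\end{proof}

\begin{proof}[Proof of Theorem \ref{proj}]
Choose $r,r'$ as in the proof of Proposition \ref{cells}; this choice did not use absolute continuity. Then $\mu_v((-r,r))\geq7/8$ for every unit vector $v$. By uniform integrability there is $0<\kappa\leq1$ such that $\mu_v(F)\leq1/8$ for all unit vectors $v$ and all $F\subset\R$ with $|F|\leq2r\kappa$.

Fix a unit vector $u$. Take $Y\coloneqq\R$ with Lebesgue measure, and $Z\coloneqq u\cdot X$. By \eqref{renew},
$$Z=u\cdot G_n(0)+v_n\cdot X_n,\qquad v_n\coloneqq(A_1\cdots A_n)^Tu.$$
Let $I_n$ and $O_n$ be the images of $G_n(rB)$ and $G_n(r'B)$ under $x\mapsto u\cdot x$. They are open intervals centered at $u\cdot G_n(0)$, of lengths $2r|v_n|$ and $2r'|v_n|$.

We have $I_{n+1}\subset O_n$ and $|v_n|\leq\|A_{n+1}^{-1}\|\,|v_{n+1}|$, so Definition \ref{cell}(i) holds with a constant $K$ independent of $u$. Given $\F_n$, the law of $Z$ is the image of $\mu_{v_n/|v_n|}$ under the increasing affine map that takes $(-r,r)$ to $I_n$. This gives (ii) and (iii). Condition (iv) holds with $L=3K/\kappa$, by \eqref{vitali} for intervals. All the constants, including $t_0=2r\kappa$, are independent of $u$. Proposition \ref{iterate} now gives the uniform $L^p$ bound.

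Finally, suppose that $\mu$ is absolutely continuous. For $s>0$ and $F\subset\R$, the set $\{x\in sB:u\cdot x\in F\}$ has Lebesgue measure at most $(2s)^{d-1}|F|$. Taking first $s$ large and then $|F|$ small, we see that $\sup_u\mu_u(F)\to0$ as $|F|\to0$. This is the required uniform integrability.
\end{proof}

\section{From higher integrability to entropy and continuity}\label{app-sec}

It remains to prove Corollary \ref{app}. For (i), let $f_n\coloneqq\sum_Q2^{nd}\mu(Q)1_Q$, with the sum over dyadic cubes of side $2^{-n}$. Then
$$nd\log2-H_n(\mu)=\int_{\R^d}f_n\log f_n.$$
If $\mu$ is absolutely continuous, its density $f$ lies in some $L^p$ with $p>1$ by Theorem \ref{main}. The inequality $t\log t\leq t^p/(p-1)$ and Jensen's inequality then bound the integral by $\|f\|_{L^p}^p/(p-1)$. Conversely, suppose that the integrals are bounded above. The $f_n$ are supported in a fixed bounded set, so they are uniformly integrable. They converge weakly to $\mu$ as measures, so the Dunford--Pettis theorem shows that $\mu$ is absolutely continuous.

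For (ii), since $f\in L^1\cap L^p$ we may assume that $p\leq2$. The Hausdorff--Young inequality gives $\hat\mu\in L^q$ with $q=p/(p-1)$. As $|\hat\mu|\leq1$, we have $\hat\mu\in L^l$ for every $l\geq q$. Hence $\mu^{*l}$ has an integrable Fourier transform, and so a continuous density.

For (iii), split the series according to the residue of $n-1$ modulo $l$. This writes it as $\sum_{j=0}^{l-1}M^jX^{(j)}$, where the $X^{(j)}$ are independent with law $\mu$. Its Fourier transform is $\prod_{j=0}^{l-1}\hat\mu((M^T)^j\xi)$. Each of the $l$ factors lies in $L^l$, so the product is integrable by H\"older's inequality, and Fourier inversion gives a continuous density.

\begin{thebibliography}{99}

\bibitem{arw} A. Algom, F. Rodriguez Hertz, Z. Wang, \emph{Absolutely continuous convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem{cf} R. R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

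\bibitem{feng-wang} D.-J. Feng, Y. Wang, \emph{Bernoulli convolutions associated with certain non-Pisot numbers}, Adv. Math. 187 (2004), 173--194.

\bibitem{feng-yi} D.-J. Feng, T.-H. Yi, \emph{On the Rajchman property of homogeneous self-affine measures}, arXiv:2609.23474.

\bibitem{garsia} A. M. Garsia, \emph{Entropy and singularity of infinite convolutions}, Pacific J. Math. 13 (1963), 1159--1169.

\bibitem{gehring} F. W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. 130 (1973), 265--277.

\bibitem{guzman} M. de Guzm\'an, \emph{Differentiation of integrals in $\R^n$}, Lecture Notes in Math. 481, Springer, 1975.

\bibitem{hlp} P. Hagelstein, T. Luque, I. Parissis, \emph{Tauberian conditions, Muckenhoupt weights, and differentiation properties of weighted bases}, Trans. Amer. Math. Soc. 367 (2015), 7999--8032.

\bibitem{jmz} B. Jessen, J. Marcinkiewicz, A. Zygmund, \emph{Note on the differentiability of multiple integrals}, Fund. Math. 25 (1935), 217--234.

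\bibitem{js} X. Jin, T. Sahlsten, \emph{Absolute continuity of projections and dimension conservation for self-similar sets and measures}, arXiv:2609.29301.

\bibitem{jps} T. Jordan, M. Pollicott, K. Simon, \emph{Hausdorff dimension for randomly perturbed self affine attractors}, Comm. Math. Phys. 270 (2007), 519--544.

\bibitem{junk} S. Junk, \emph{New characterization of the weak disorder phase of directed polymers in bounded random environments}, Comm. Math. Phys. 389 (2022), 1087--1097.

\bibitem{kk} S. Kittle, C. Kogler, \emph{On $L^p$ density of self-similar measures and Bernoulli convolutions}, arXiv:2611.17277.

\bibitem{shmerkin} P. Shmerkin, \emph{Overlapping self-affine sets}, Indiana Univ. Math. J. 55 (2006), 1291--1331.

\bibitem{ss} P. Shmerkin, B. Solomyak, \emph{Absolute continuity of self-similar measures, their projections and convolutions}, Trans. Amer. Math. Soc. 368 (2016), 5125--5151.

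\bibitem{solomyak} B. Solomyak, \emph{On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem)}, Ann. of Math. 142 (1995), 611--625.

\bibitem{varju} P. P. Varj\'u, \emph{Absolute continuity of Bernoulli convolutions for algebraic parameters}, J. Amer. Math. Soc. 32 (2019), 351--397.

\end{thebibliography}

\end{document}
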